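# Exact regime boundary and translating breathers in the damped sine-Gordon chain with spatio-temporal periodic driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped sine-Gordon chain driven by $\Gamma\sin(\omega t-kx)$ and prove that the line $k=\omega$, identified numerically by Cai, Bishop and Sánchez, is an exact boundary between two regimes. For $k\ge\omega$ there is a nonlinearly stable wave locked to the driving for every driving strength, damping and chain length. In this regime the stability of a locked wave is governed by one real eigenvalue, so an oscillatory or modulational mode is never the first to grow. For $k<\omega$ and any $\Gamma>0$, all locked waves are unstable once the damping is weak and the chain is long. In this second case we also construct exact translating breathers of the full equation. Their velocity is not the group velocity: it is larger, by an amount that we compute to leading order.

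## I. INTRODUCTION

Cai, Bishop and Sánchez [1] simulated a damped sine-Gordon (SG) chain driven by a travelling wave and found two kinds of behavior. For $k<\omega$ (Regime I), the wave locked to the driving gives way to breathers, which move at about the group velocity $V_g=k/\sqrt{1+k^2}$. For $k>\omega$ (Regime II), they saw only stable locked waves. Their evidence was numerical and approximate, and their Mathieu analysis predicted instability throughout Regime II, contrary to their simulations.

Later rigorous work concerns neighboring problems. Jones, Marangell, Miller and Plaza [2], correcting an argument of Scott [3], classified the spectrally stable wavetrains of the undamped, undriven SG equation by a reduction to Hill's equation, which we borrow. Gallay and Joly [4] proved the stability of fronts of damped wave equations. The contrast between slow and fast modulations of linear media is classical [5].

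Driven breathers have mostly been treated by formal perturbation theory [6–8], or through the damped driven nonlinear Schrödinger (NLS) equation, whose solitons are well understood [6,9,10]. That envelope equation has been justified over finite times for a $\phi^4$ model [11]. Rothos [12] constructed time-periodic solutions of a damped driven $\phi^4$ equation on a bounded domain, using the damping to remove small divisors. Without damping, resonant harmonics generically obstruct small Klein-Gordon breathers [13]. We know of no earlier proof of the two regimes, or of the existence of the translating breathers.

In this article we give such proofs. Section II defines the model and states the results. Section III treats linear stability in both regimes, and section IV treats nonlinear stability in Regime II. Section V constructs the breathers.

## II. THE MODEL AND THE MAIN RESULTS

We consider
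$$U_{tt}-U_{xx}+\alpha U_t+\sin U=\Gamma\sin z,\qquad z=\omega t-kx,\tag{1}$$
with $\alpha,\Gamma,\omega,k>0$, on the line or on a ring of length $2\pi n/k$. Put
$$b=k^2-\omega^2,\qquad c=\omega/k,$$
and let $\langle\cdot\rangle$ denote the mean over a period in $z$. A *locked wave* is a solution $U=f(z)$ with $f$ of period $2\pi$, that is,
$$\mathcal N(f):=-bf''+\alpha\omega f'+\sin f-\Gamma\sin z=0.\tag{2}$$

One always exists. On functions with $f(z+\pi)=-f(z)$ the operator $-b\partial_z^2+\alpha\omega\partial_z$ has a compact inverse, and the sine is odd and bounded. Schauder's theorem therefore gives such an antiperiodic solution $f_0$.

Stability refers to the $H^1\times L^2$ norm of $(U,U_t)$. With $q=\cos f$, a perturbation $e^{\lambda t}\phi(z)$ obeys
$$-b\phi''+\omega(\alpha+2\lambda)\phi'+[q+\lambda(\lambda+\alpha)]\phi=0,\qquad \phi(z+2\pi)=e^{2\pi i\kappa}\phi(z).\tag{3}$$
We call $\lambda$ an eigenvalue if (3) has a nonzero solution. Here $\kappa\in\mathbb Z/n$ on the ring and $\kappa\in\mathbb R$ on the line.

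For $b\ge0$, the operator
$$\mathcal L=-b\partial_z^2+\alpha\omega\partial_z+q$$
has a simple real principal eigenvalue $\mu\ge\min q$, with a positive $2\pi$-periodic eigenfunction $\phi_0$. The adjoint has a positive eigenfunction $\phi_0^*$. For $b=0$, $\mu=\langle q\rangle$.

**Theorem 1 (Regime II).** *Let $k\ge\omega$, and let $\alpha,\Gamma>0$ be arbitrary.*

*(a) There is a locked wave with no eigenvalue in $\operatorname{Re}\lambda>0$, for any real $\kappa$. On every ring it is Lyapunov stable, and all solutions starting near it converge to locked waves.*

*(b) For any locked wave, every eigenvalue with $\operatorname{Re}\lambda\ge0$ satisfies*
$$\operatorname{Re}\lambda\,(\operatorname{Re}\lambda+\alpha)+c^{-2}(\operatorname{Im}\lambda)^2\le-\mu.\tag{4}$$
*If $\mu<0$, there is a real eigenvalue $\lambda>0$ with a positive $2\pi$-periodic eigenfunction. If $\mu>0$, the wave is nonlinearly exponentially stable on the line and on all rings, with constants independent of $n$. A wave with $\mu>0$ exists whenever $\Gamma<1$.*

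*(c) If $k^2-\omega^2>1$, the solution with flat data $U=U_t=0$ converges exponentially to $f_0$.*

**Theorem 2 (Regime I).** *Let $k<\omega$ and $\Gamma>0$. There are $\alpha_0>0$ and $n_0$ such that, for $0<\alpha<\alpha_0$ and $n\ge n_0$, every locked wave is linearly and nonlinearly unstable on the ring.*

Thus, for any $\Gamma>0$, **a stable locked wave exists for all dampings and all chain lengths if and only if $k\ge\omega$.**

**Theorem 3 (translating breathers).** *Fix $k>0$ and $h>8/\pi$, and set*
$$\omega^2=1+k^2-\epsilon^2,\qquad \alpha=\epsilon^2a/\omega,\qquad \Gamma=\epsilon^3ah.$$
*For every sufficiently small $a>0$ and all $0<\epsilon<\epsilon_0(a)$, Eq. (1) has a smooth solution on the line of the form*
$$U=f(z)+\epsilon\,r(X,z),\qquad X=\frac{\epsilon(x-vt)}{\sqrt{1-v^2}}.$$
*Here $f$ is a locked wave, and $r$ is $2\pi$-periodic in $z$ and tends to zero as $|X|\to\infty$. Uniformly,*
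$$r=4\,\mathrm{sech}X\cos(z+\theta)+O(a)+O_a(\epsilon),\qquad \cos\theta=-8/(\pi h).$$
*The velocity is*
$$v=V_g\left[1+\frac{\epsilon^2}{1+k^2}\left(\frac16+O(a)+O_a(\epsilon)\right)\right],\tag{5}$$
*and $V_g<v<k/\omega$.*

The notation $O_a$ allows the constant to depend on $a$.

## III. LINEAR STABILITY ANALYSIS

For $b\neq0$ put
$$\Lambda=\frac kb\Big(\lambda+\frac\alpha2\Big),\qquad \phi=e^{c\Lambda z}\psi.$$
Then (3) becomes Hill's equation
$$\psi''=\Big[\Lambda^2+\frac{q-\alpha^2/4}{b}\Big]\psi.\tag{6}$$

### A. Regime II

We first prove (4). Let $b>0$, so that $c<1$. Write $\Lambda=s+i\tau$ and $s_0=k\alpha/2b$. The hypothesis $\operatorname{Re}\lambda\ge0$ means $s\ge s_0$. Since $1-c^2=b/k^2$, inequality (4) is equivalent to
$$(1-c^2)\big(s^2-s_0^2+\tau^2/c^2\big)+\mu/b\le0.\tag{7}$$

The positive function $\psi_0=e^{-cs_0z}\phi_0$ solves (6) with $\Lambda^2$ replaced by $s_0^2-\mu/b$. Hence $\chi=\psi/\psi_0$ satisfies
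$$(\psi_0^2\chi')'=\zeta\psi_0^2\chi,\qquad \zeta=\Lambda^2-s_0^2+\mu/b.\tag{8}$$
If $\zeta$ is real and nonpositive, then $\tau=0$ and (7) follows from $s\ge s_0$.

Otherwise, define
$$A(z)=\int_z^\infty|\psi|^2,\qquad B(z)=\int_z^\infty\psi_0^2|\chi'|^2.$$
Each is $e^{-2csz}$ times a positive periodic function. Multiplying (8) by $\bar\chi$ and integrating gives
$$-\psi_0^2\chi'\bar\chi=B+\zeta A\ne0.$$
So $\chi$ has no zeros, and
$$R:=-\chi'/\chi=(B+\zeta A)/|\psi|^2$$
is periodic. The logarithmic derivatives of $|\chi|$, $A$ and $B$ have the means
$$\langle\operatorname{Re}R\rangle=c(s-s_0),\qquad \Big\langle\frac{|\psi|^2}{A}\Big\rangle=\Big\langle\frac{|R|^2|\psi|^2}{B}\Big\rangle=2cs.$$

Let $M=\langle A/|\psi|^2\rangle$ and $M_1=\langle B/|\psi|^2\rangle$, so that $\langle R\rangle=M_1+\zeta M$. Two applications of the Cauchy-Schwarz inequality give
$$\vartheta:=2csM\ge1,\qquad |\langle R\rangle|^2\le2csM_1.$$
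In the second, substitute $M_1=c(s-s_0)-M\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta=2s\tau$. The result is
$$\vartheta\operatorname{Re}\zeta+\vartheta^2\tau^2/c^2\le c^2(s^2-s_0^2).$$
The right side is nonnegative and $\vartheta\ge1$. Dividing by $\vartheta$, we find
$$\operatorname{Re}\zeta+\tau^2/c^2\le c^2(s^2-s_0^2),$$
which is (7).

For $b=0$, Eq. (3) reads $2\omega\sigma\phi'+(\sigma^2+q-\alpha^2/4)\phi=0$, with $\sigma=\lambda+\alpha/2$. When $\operatorname{Re}\sigma>0$, the modulus $|\phi|$ is periodic only if $|\sigma|^2=\alpha^2/4-\langle q\rangle$. This is (4) with equality.

Now suppose $\mu<0$, and consider the principal eigenvalue of the operator in (3) for real $\lambda\ge0$. It is continuous in $\lambda$, equals $\mu$ at $\lambda=0$, and is at least $\lambda(\lambda+\alpha)-1$. It therefore vanishes at some $\lambda>0$. This proves the spectral statements of Theorem 1(b).

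This also explains the discrepancy in [1]. For $k>\omega$ the variable $z$ is spacelike, and the growth in $z$ found there does not represent growth in time.

### B. Regime I

Now $b=-\nu^2<0$ and $c>1$. We begin without damping.

**Lemma 1.** *Let $f$ be a real $2\pi$-periodic solution of $\nu^2f''+\sin f=F$, where $F=\Gamma\sin z$ and $\Gamma>0$. Then $-\partial_z^2-\nu^{-2}\cos f$ has infinitely many open spectral gaps.*

*Proof.* We use the Its-Matveev formula [14]. It states that a smooth real periodic potential with finitely many open gaps equals $\mathrm{const}-2(\log\Theta)''$. Here $\Theta$ is a Riemann theta function restricted to a complex line, and so is entire of order at most two.

Suppose this applies. Then $q=\cos f$ is meromorphic on $\mathbb C$, and it is nonconstant because $F$ is. Differentiating $q$ twice gives
$$F\sin f=1-q^2-\nu^2\Big(q''+\frac{q\,q'^2}{1-q^2}\Big).$$
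Hence $\sin f$ and $E=e^{if}$ are meromorphic too, and
$$\nu^2(E'/E)'+\tfrac12(E-E^{-1})=iF.\tag{9}$$

We apply the Painlevé test. At a pole $z_0$ of $E$, the most singular terms of (9) force
$$E=-4\nu^2(z-z_0)^{-2}\exp[c_1(z-z_0)+c_2(z-z_0)^2+\cdots].$$
The terms of order $(z-z_0)^{-1}$ give $c_1=0$. The constant terms then give
$$iF(z_0)=2\nu^2c_2-2\nu^2c_2=0.$$
Thus $z_0$ is real. This is impossible, since $|E|=1$ on the real axis.

So $E$ has no poles. It has no zeros either, because $E(z)\overline{E(\bar z)}=1$. Therefore $q$ is entire and $\Theta$ has no zeros. By Hadamard's theorem $\log\Theta$ is a polynomial of degree at most two. Then $q$ is constant, a contradiction. ∎

For such an $f$, let $e^{\pm2\pi\ell(\Lambda)}$, with $\ell\ge0$, be the moduli of the Floquet multipliers of (6) at $\alpha=0$. The function $\ell$ is continuous, and Gronwall's inequality gives $\ell(\Lambda)\le|\Lambda|+C$.

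By Lemma 1 there is a real $\tau$ with $\tau^2$ in an open gap, so that $\ell(i\tau)>0$. Since $c>1$, the function $\ell(-s+i\tau)-cs$ is negative for large $s$. It therefore vanishes at some $s>0$. At $\Lambda=-s+i\tau$, one Floquet solution makes $|\phi|=|e^{c\Lambda z}\psi|$ periodic. We have found an eigenvalue $\lambda_*$, for some real $\kappa_*$, with
$$\operatorname{Re}\lambda_*=\nu^2s/k>0.$$

*Proof of Theorem 2.* Suppose there are $\alpha_j\to0$, $n_j\to\infty$ and locked waves $f_j$ with no eigenvalue in $\operatorname{Re}\lambda>0$. Multiplying (2) by $f_j''$ gives $\nu^2\langle f_j''^2\rangle^{1/2}\le1+\Gamma$. After adding multiples of $2\pi$, a subsequence converges in $C^1$ to a solution $f$ as in Lemma 1.

Take $\lambda_*,\kappa_*$ for this $f$, and choose $\kappa_j\in\mathbb Z/n_j$ with $\kappa_j\to\kappa_*$. Let $\mathsf M_j(\lambda)$ be the monodromy matrix of (3) for $f_j$. The entire functions $\det(\mathsf M_j(\lambda)-e^{2\pi i\kappa_j})$ converge locally uniformly to the corresponding function for $f$.

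The limit vanishes at $\lambda_*$. It is not identically zero, because the linearized flow is a group and its eigenvalues lie in a vertical strip. By Hurwitz's theorem, $f_j$ has an eigenvalue near $\lambda_*$ for large $j$, a contradiction.

Nonlinear instability follows because the time-one map in the moving frame is smooth and its derivative has spectral radius greater than one ([15], Theorem 5.1.5). ∎

## IV. NONLINEAR STABILITY AND ENERGY ESTIMATES

Throughout this section $b\ge0$.

### A. Choice of the locked wave

If a locked wave $f$ has $\mu=0$, the map $(u,G)\mapsto\mathcal Lu-G$, with $G$ a constant, is onto and has kernel spanned by $(\phi_0,0)$. By the implicit function theorem, the solutions of $\mathcal N(u)=\mathrm{const}$ near $f$ form an analytic curve
$$\mathcal N(u_\xi)=G(\xi),\qquad u_\xi=f+\xi\phi_0+O(\xi^2).\tag{10}$$

**Lemma 2.** *There is a locked wave for which either $\mu>0$, or $\mu=0$ and $\xi G(\xi)\ge0$ near $\xi=0$.*

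*Proof.* We adapt the standard argument for order-preserving systems [16]. Call a smooth periodic $u$ a strict subsolution if $\mathcal N(u)<0$ everywhere, and a strict supersolution if $\mathcal N(u)>0$ everywhere.

If neither kind exists, take $f=f_0$. Testing with $f+\xi\phi_0$ shows that $\mu=0$, and (10) shows that $G\equiv0$.

Otherwise both kinds exist, since $u\mapsto-u(\cdot+\pi)$ exchanges them. Adding a multiple of $2\pi$, we obtain a strict subsolution $u_-$ below a strict supersolution $u_+$.

The operator $K=-b\partial_z^2+\alpha\omega\partial_z+1$ has a positive compact inverse, and $u-\sin u$ is nondecreasing. For small $\delta>0$, monotone iteration therefore gives a maximal solution $f_\delta$ of $\mathcal N(u)=-\delta$ in $[u_-,u_+]$. It lies above every $u$ in that interval with $\mathcal N(u)\le-\delta$.

As $\delta\downarrow0$, $f_\delta$ increases and converges smoothly to a locked wave $f$. We have $f<u_+$, because $K(u_+-f)>0$. Every strict subsolution in the interval lies below $f$.

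If $\mu<0$, then $f+\xi\phi_0$ would be a strict subsolution above $f$ for small $\xi>0$. Hence $\mu\ge0$.

If $\mu=0$, the same reasoning gives $G(\xi)\ge0$ for small $\xi>0$. Also $f_\delta=u_{\xi_\delta}$, with $\xi_\delta<0$, $\xi_\delta\to0$ and $G(\xi_\delta)=-\delta$. By analyticity, $G<0$ for all small $\xi<0$. ∎

For $\Gamma<1$ we may take $u_\pm=\pm\pi/2$. Then $q>0$, and so $\mu>0$.

### B. Stability

In the coordinates $(z,t)$, with $u=U$ and $p=U_t$, Eq. (1) is autonomous:
$$u_t=p-\omega u_z,\qquad p_t=k^2u_{zz}-\omega p_z-\alpha p-\sin u+\Gamma\sin z.\tag{11}$$
Let $\mathcal A$ be its linearization at $(f,\omega f')$. Let $\mathcal A_\kappa$ denote the same operator under the Bloch condition in (3).

If $q$ is replaced by the constant $1+\alpha^2/4$, the group decays like $e^{-\alpha t/2}$. On a bounded interval this replacement is a compact perturbation of the generator. Hence, outside the disc of radius $e^{-\alpha/2}$, the spectrum of $e^{\mathcal A_\kappa}$ consists of isolated eigenvalues $e^\lambda$ of finite multiplicity, with $\lambda$ as in (3) [17]. The same holds on each ring.

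*The case $\mu>0$.* By (4), each $e^{\mathcal A_\kappa}$ has spectral radius less than one. So $\|e^{t\mathcal A_\kappa}\|<1/2$ for some $t=t(\kappa)$. After conjugation by $e^{i\kappa z}$, the dependence of $\mathcal A_\kappa$ on $\kappa$ is through a bounded, norm-continuous term. The inequality therefore persists for nearby $\kappa$.

Compactness of $[0,1]$ now gives $\|e^{t\mathcal A_\kappa}\|\le Ce^{-\delta t}$ uniformly in $\kappa$. By Bloch decomposition the same bound holds on every ring and on the line. The nonlinear remainder satisfies
$$\|\sin(f+\eta)-\sin f-q\eta\|_{L^2}\le C\|\eta\|_{H^1}^2,$$
with $C$ independent of $n$. Duhamel's formula completes the proof of Theorem 1(b).

*The case $\mu=0$.* Fix a ring, and take $f$ from Lemma 2. By (4), the only eigenvalue with $\operatorname{Re}\lambda\ge0$ is zero. Its eigenspace is spanned by $e=(\phi_0,\omega\phi_0')$. Direct substitution shows that the functional
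$$e^*(u,p)=\langle\phi_0^*(p+\omega u'+\alpha u)\rangle$$
satisfies $e^*\mathcal A=0$, where the mean is now taken over the ring.

We claim that
$$e^*(e)=\langle\phi_0^*(\alpha\phi_0+2\omega\phi_0')\rangle>0.$$
With $m=\phi_0\phi_0^*$, the quantity
$$J=\alpha\omega m-b\big(\phi_0^*\phi_0'-\phi_0(\phi_0^*)'\big)$$
is constant. Averaging $J$ and $J/m$ yields
$$2b\langle\phi_0^*\phi_0'\rangle=\alpha\omega\big(\langle m\rangle-\langle1/m\rangle^{-1}\big)\ge0.$$
This proves the claim for $b>0$. For $b=0$ we may take $\phi_0^*=1/\phi_0$, and then $\langle\phi_0^*\phi_0'\rangle=0$.

So zero is algebraically simple. Normalize $e^*(e)=1$, and choose an equivalent norm on $\ker e^*$ in which $\|e^{t\mathcal A}\|\le e^{-\delta t}$.

Put $Y(\xi)=(u_\xi,\omega u_\xi')$, reparametrized so that $e^*(Y(\xi)-Y(0))=\xi$. The vector field (11) at $Y(\xi)$ is $(0,-G(\xi))$. Write a nearby solution as $Y(\xi)+y$, with $e^*y=0$. While $|\xi|+\|y\|\le\varrho$,
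$$\dot\xi=-\beta G(\xi)+O(\varrho\|y\|),\qquad \dot y=\mathcal Ay+O(|G|+\varrho\|y\|),$$
where $\beta=\langle\phi_0^*\rangle>0$. Since $\xi G\ge0$, for $0<\varsigma\le1$ the upper right derivative obeys
$$\frac{d^+}{dt}\big(|\xi|+\varsigma\|y\|\big)\le-(\beta-C\varsigma)|G|-(\varsigma\delta-C\varrho)\|y\|.$$
Choose $\varsigma$, and then $\varrho$, so small that both brackets are positive. This gives Lyapunov stability.

It also shows that $|G|+\|y\|$ is integrable in time. Hence $\xi$ converges to a zero of $G$, and $y\to0$. The limit is a locked wave, which proves Theorem 1(a).

### C. Flat initial data

Let $b>1$. By uniqueness, the solution with flat data satisfies $U(x+\pi/k,t)=-U(x,t)$. So does $\eta=U-f_0$. Integrating over one wavelength, we therefore have $\int\eta_x^2\ge k^2\int\eta^2$.

Set $W=\cos f_0-\cos(f_0+\eta)-\eta\sin f_0$, and
$$H=\int\Big[\tfrac12\big(\eta_t+c\eta_x+\tfrac\alpha2\eta\big)^2+\tfrac12(1-c^2)\eta_x^2+\tfrac{\alpha^2}8\eta^2+W\Big]dx.$$
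The explicit dependence of $W$ on $x$ and $t$ is only through $x-ct$. The equation $\eta_{tt}-\eta_{xx}+\alpha\eta_t+W_\eta=0$ then gives
$$\dot H=-\frac\alpha2\int\big[(\eta_t+c\eta_x)^2+(1-c^2)\eta_x^2+\eta W_\eta\big]dx.$$
Now $|W|\le\eta^2/2$, $|\eta W_\eta|\le\eta^2$ and $(1-c^2)k^2=b>1$. Thus $H$ and $-\dot H$ are both equivalent to the squared norm of $(\eta,\eta_t)$, and $H$ decays exponentially. This proves Theorem 1(c).

## V. TRANSLATING BREATHERS

We now prove Theorem 3. The difficulty is that every higher harmonic of the breather resonates with the phonons. The damping is only of order $\epsilon^2$, the same order as the nonlinear coupling. We overcome this by exploiting the narrowness of the resonances in wavenumber.

Constants $C$ and $c_0$ depend only on $k$ and $h$. Once $a$ is fixed, error terms in $\epsilon$ may depend on it.

### A. Scaling and the background

Let $\gamma=(1-v^2)^{-1/2}$, and parametrize the unknown velocity by
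$$\gamma(k-\omega v)=\epsilon^2w,\qquad w\in[0,1].\tag{12}$$
Then $d:=\gamma v/\omega=V_g+O(\epsilon^2)$. With $U=\epsilon u(X,z)$, Eq. (1) becomes
$$Du=g(u)+ah\sin z,\qquad g(u)=\frac{\epsilon u-\sin\epsilon u}{\epsilon^3}=\frac{u^3}6+O(\epsilon^2).$$
The operator $D$ multiplies $e^{ijz+iPX}$ by
$$D_j(P)=\epsilon^{-2}(1-j^2)+j^2+P^2-2\epsilon wjP+ia(j-\epsilon dP).$$
We use only odd $j$. The first harmonic will be governed by
$$\Psi-\Psi''+ia(\Psi+h)-N(\Psi)=0,\qquad N(\Psi)=|\Psi|^2\Psi/8.\tag{13}$$

We have $|D_{\pm1}(0)|\ge1$, and $|D_j(0)|\ge c_0\epsilon^{-2}$ for $|j|\ge3$. For small $a$, contraction in the algebra of absolutely convergent Fourier series gives an $X$-independent solution $u_b(z)$ with
$$\|u_b\|\le Ca,\qquad u_b=\operatorname{Re}(\Psi_\infty e^{iz})+O(\epsilon^2).$$
Here $\Psi_\infty$ is the small constant solution of (13). The locked wave of the theorem is $f=\epsilon u_b$.

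We seek $u=u_b+r$, with $r=r_1+r_\perp$. The first harmonic is $r_1=\operatorname{Re}(\rho(X)e^{iz})$, with $\rho$ in a bounded subset of $H^2$. The part $r_\perp$ contains the harmonics $|j|\ge3$.

### B. The higher harmonics

Put $P'=\epsilon P$. For $|j|\ge3$ and small $\epsilon$,
$$\epsilon^2D_j=(P'-P_+)(P'-P_-)+i\epsilon^2a(j-dP'),$$
where the real roots $P_\pm$ have opposite signs and satisfy
$$0.9|j|\le|P_\pm|\le(1+\epsilon^2)|j|.$$
Since $V_g<1$, we have $|j-dP'|\ge c_0|j|$ near both roots. Consequently,
$$\epsilon^2|D_j|\ge c_0|j|\Big(\min_\pm|\epsilon P-P_\pm|+a\epsilon^2\Big).\tag{14}$$
With norms taken in $P$, it follows that, uniformly in $j$ and $w$,
$$\|D_j^{-1}\|_\infty\le\frac Ca,\qquad \|D_j^{-1}\|_2\le C\sqrt{\frac\epsilon a},\qquad \Big\|\frac{D_j^{-1}}{1+P^2}\Big\|_{L^2\cap L^\infty}\le\frac{C\epsilon^2}a.\tag{15}$$
For the last bound, use $|D_j^{-1}|\le C\epsilon^2$ when $|P|\le1/\epsilon$, and $(1+P^2)^{-1}\le\epsilon^2$ otherwise.

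Let $\mathcal Y$ be the Banach algebra of functions $\sum_jy_j(X)e^{ijz}$ with norm $\sum_j(\|\hat y_j\|_1+\|\hat y_j\|_2)$. Let $T$ be $D^{-1}$ composed with the projection on $|j|\ge3$. The equation for $r_\perp$ is
$$r_\perp=T[g(u_b+r_1)-g(u_b)]+T[g'(u_b)r_\perp]+TQ,\tag{16}$$
where each monomial in $Q$ contains $r_\perp$ and at least one further factor $r_1$ or $r_\perp$. We estimate the three terms in turn.

1. The first bracket has summable harmonics in $H^2$. By the third bound in (15), the first term is $O(\epsilon^2)$ in $\mathcal Y$, and so is its Lipschitz constant in $\rho$.

2. Since $\|g'(u_b)\|\le Ca^2$, the first bound in (15) shows that the second term is a linear map of norm at most $Ca$. We take $a$ so small that this is below $1/2$.

3. By Young's inequality, a product of two elements of $\mathcal Y$ has Fourier transforms summable in $L^2\cap L^\infty$. Further factors from $\mathcal Y$, or factors $u_b$, preserve this property. By the second bound in (15), $T$ maps such functions into $\mathcal Y$ with norm $O(\epsilon^{1/2})$. So $TQ$ has Lipschitz constant $O(\epsilon^{1/2})$ in $r_\perp$, and $O(\epsilon^{1/2}\|r_\perp\|)$ in $\rho$.

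Thus (16) is a contraction for small $\epsilon$. Its solution $r_\perp(\rho,w)$ is $O(\epsilon^2)$ in $\mathcal Y$, with Lipschitz constant $O(\epsilon^2)$ in $\rho$.

For fixed $a$ and $\epsilon$, (14) gives $|D_j|\ge\mathrm{const}\,(|j|+|P|)$. Hence $\partial_wD_j^{-1}$ is bounded uniformly in $j$ and $P$, and $r_\perp$ is continuous in $w$.

### C. The first harmonic and the velocity

The remaining equation is
$$\rho-\rho''+ia\rho-[N(\Psi_\infty+\rho)-N(\Psi_\infty)]+\epsilon(2iw-aV_g)\rho'=\mathcal R.\tag{17}$$
The remainder $\mathcal R(\rho,w)\in L^2$ and its Lipschitz constant in $\rho$ are $O(\epsilon^2)$, and $\mathcal R$ is continuous in $w$.

We use Theorems 1 and 2(ii) of Bengel [10], after rescaling and complex conjugation. For $h>8/\pi$, Eq. (13) has a branch of even solutions $\Psi_a=\Psi_\infty+\rho_a$, with $\rho_a\in H^2$, analytic in $a$ near zero. It starts from
$$\Psi_0=4e^{i\theta}\mathrm{sech}X,\qquad \cos\theta=-8/(\pi h).$$
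For one of the two choices of $\theta$ and small $a>0$, the kernel of the linearization $\mathcal M$ is spanned by $\Psi_a'$.

In the real inner product $(F_1,F_2)=\operatorname{Re}\int\bar F_1F_2\,dX$, we have $\mathcal M=\mathcal S+ia$ with $\mathcal S$ self-adjoint, and $\mathcal M$ is Fredholm of index zero. On odd functions its kernel is one-dimensional at $a=0$ as well. So the adjoint $\mathcal S-ia$ has an odd null vector depending smoothly on $a$. We normalize it as
$$\Phi=\Psi_a'+a\Phi_1,\qquad \Phi_1\perp\Psi_a'.$$
Since $(\mathcal S+ia)\Psi_a'=0$, we obtain $(\mathcal S-ia)\Phi_1=2i\Psi_a'$. At $a=0$ the solution is $\Phi_1=-iX\Psi_0$. Using $\int|\Psi_0|^2=32$ and $\int|\Psi_0'|^2=32/3$, we find
$$(\Phi,i\Psi_a')=16a+O(a^2),\qquad (\Phi,\Psi_a')=\tfrac{32}3+O(a).\tag{18}$$

Now fix $a$, and write $\rho=\rho_a+\tilde\rho$ with $\tilde\rho\perp\Psi_a'$. The component of (17) orthogonal to $\Phi$ is solved by contraction. This gives $\tilde\rho=O(\epsilon)$ in $H^2$, continuous in $w$. The component along $\Phi$, divided by $\epsilon$, is
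$$2w(\Phi,i\Psi_a')-aV_g(\Phi,\Psi_a')=O_a(\epsilon),$$
and both sides are continuous in $w$. By (18) and the intermediate value theorem, it has a root
$$w=V_g\big(\tfrac13+O(a)\big)+O_a(\epsilon)\in(0,1).$$

We have solved (1). The function $r$ tends to zero at infinity by the Riemann-Lebesgue lemma. It is smooth because $D^{-1}$ gains one derivative, which allows a bootstrap.

Finally, (12) gives $v=k/\omega-\epsilon^2w/(\gamma\omega)$, where
$$\gamma\omega=1+k^2+O(\epsilon^2),\qquad \frac k\omega=V_g\Big[1+\frac{\epsilon^2}{2(1+k^2)}+O(\epsilon^4)\Big].$$
Since $\frac12-\frac13=\frac16$, this is (5), and $V_g<v<k/\omega$. ∎

Table I compares (5), without its error terms, with the speeds reported in [1]. Three of the four measured values exceed $V_g$. Those runs were made on rings at moderate $a$ and $\epsilon$, and are quoted to two digits, so they do not provide a sharp test.

**TABLE I.** Breather velocities for $\omega=0.9$ and $k=2\pi n/L$.

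| $(L,n)$ | (24, 1) | (24, 2) | (36, 1) | (36, 2) |
|---|---|---|---|---|
| Measured in [1] | 0.25 | 0.48 | 0.18 | 0.34 |
| $V_g$ | 0.253 | 0.464 | 0.172 | 0.330 |
| Eq. (5) | 0.263 | 0.492 | 0.178 | 0.345 |

## VI. CONCLUSION

We have shown that $k=\omega$ separates the two regimes exactly, at arbitrary driving strength. In Regime II a stable locked wave always exists, and no mode can grow unless a real, nodeless mode with the period of the driving grows too. In Regime I, no positive driving strength leaves a locked wave stable as the damping is removed on long chains. Near the NLS limit this regime supports exact translating breathers, whose velocity lies strictly between the group velocity and $k/\omega$.

We have not proved that these breathers are stable. Nor have we explained why flat data on a ring select two of them, or derived the thresholds measured in [1]. Convergence from flat data also remains open for $0\le k^2-\omega^2\le1$.
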